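# Sequential local recovery: the exact dimension for every locality and alphabet, and short optimal codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balaji, Kini and Kumar determined the largest rate $\rho$ of a linear code that sequentially recovers $t$ erasures with locality $r\ge3$. We prove their bound for every $r\ge1$ and for all codes, linear or not. We then show that the largest such code over an alphabet of size $q$ has exactly $q^{\lfloor\rho n\rfloor}$ words, for every length $n\ge24r^{t+1}$. We also reduce the length of rate-optimal codes from about $r^{5t/4}$ to about $r^{3t/4}$. Finally, for linear codes over any finite field, we bound the least such length above and below in terms of the orders of cages.

## 1. Introduction

Let $Q$ be an alphabet of size $q\ge2$, let $C\subseteq Q^n$ be nonempty, and let $r,t\ge1$. A *rule* is a pair $(i,R)$, with $R\subseteq[n]\setminus\{i\}$ and $|R|\le r$, such that on $C$ the $i$th symbol is a function of the symbols in $R$.

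The code is *$(r,t)$-sequential* if every nonempty $E\subseteq[n]$ with $|E|\le t$ admits a rule $(i,R)$ with $i\in E$ and $R\cap E=\emptyset$. Thus any $t$ erasures can be repaired one at a time. For linear codes this is the usual definition: some dual word of weight at most $r+1$ meets $E$ exactly once.

Throughout, put
$$s=\lfloor t/2\rfloor,\qquad \sigma=\lceil t/2\rceil,\qquad f(h)=\sum_{i=1}^h r^{-i},\qquad \theta=f(s)+f(\sigma),\qquad \rho=\frac1{1+\theta}.$$
A code of positive length is *rate-optimal* if it is $(r,t)$-sequential and has rate exactly $\rho$. Let $N(r,t)$ be the least length of a rate-optimal binary linear code. Let $c(d,g)$ be the least order of a $d$-regular graph of girth at least $g$. All fields are finite.

### Previous results

**Rate.** Balaji, Kini and Kumar [1, 2] proved that linear codes with $r\ge3$ have rate at most $\rho$, and constructed binary codes of rate $\rho$. The cases $t=2,3,4$ had been treated in [11], [12, 13] and [5], respectively. The argument of Song and Yuen [13] for $t\le3$ is stated for linear codes, but does not need linearity. I know of no earlier proof for nonlinear codes with $t\ge4$, or for $r=2$ and general $t$.

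**Exact parameters.** For $t=2,3$, the least length is known for every sufficiently large dimension [13, 4]. For general $t$, the constructions of [1, 2, 3] reach the bound only at special lengths.

**Length.** The codes of [1] have length doubly exponential in $t$. The best general construction I know of [3] (see also [2]) has stated length $O((r+2)^{5t/4+7/4})$. It takes the product of a base graph with about $r^{t/2}$ edges and a regular graph of girth greater than $t$. By the Moore bound, this method cannot go below order $r^t$, whichever graph is used. It is remarked in [2] that nonbinary rate-optimal codes might be shorter than binary ones.

### New results

**Theorem 1.** For all $r,t\ge1$, every $(r,t)$-sequential code $C\subseteq Q^n$ has a set of at most $\lfloor\rho n\rfloor$ coordinates that determines the codeword. In particular, $|C|\le q^{\lfloor\rho n\rfloor}$.

**Theorem 2.** For all $r,t\ge1$, $q\ge2$ and $n\ge24r^{t+1}$, the largest $(r,t)$-sequential code in $Q^n$ has exactly $q^{\lfloor\rho n\rfloor}$ words. If $Q$ is a field, a linear code attains this size.

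**Theorem 3.** Let $r,t\ge2$. The following hold over every field.

(a) If $r$ is a prime power and $t\ge4$, there is an explicit rate-optimal linear code of length at most $3r^{3\lfloor t/4\rfloor+1}$.

(b) Suppose there is a $d$-regular graph with $\nu$ vertices and girth greater than $t$, where $d\ge r+2$. Put $\varepsilon=(d-1-r)/(d-1+r)$. Then there is a rate-optimal linear code of length at most $12\,r\,\varepsilon^{-2}\,d\nu\ln(4d\nu)$.

**Theorem 4.** Let $r\ge2$ and $t\ge3$. If a rate-optimal linear code of length $n$ exists over some field, then one exists over every field, and $n\ge c(r+1,t+1)/2$.

So for $t\ge3$, larger fields never give shorter rate-optimal linear codes. Taking $d=r+2$ in Theorem 3(b), we obtain, for $r\ge2$, $t\ge3$ and an absolute constant $K$,
$$\tfrac12\,c(r+1,t+1)\ \le\ N(r,t)\ \le\ K r^4\,c(r+2,t+1)\log c(r+2,t+1). \tag{1}$$
The exponential overhead $r^{t/2}$ of the product construction is therefore unnecessary.

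Known graphs turn Theorem 3(b) into numerical bounds.

* Lazebnik, Ustimenko and Woldar [8] give $c(d,g)\le2d\,p^{(3g-11)/4}$ for $g\ge5$, where $p$ is the least odd prime power with $p\ge d$. With $d=2r+1$, this yields $N(r,t)=O_t(r^{3t/4+1}\log r)$ for all $r\ge2$ and $t\ge4$.
* A recent construction of Double Agent, which I quote from [7, Lemma 5], gives arbitrarily large $d$-regular graphs of girth at least $\frac85\log_{d-1}\nu-O_d(1)$ when $d-1$ is the cube of a prime power. Hence, if $r+1$ is such a cube, $N(r,t)=O_r\big(t\,(r+1)^{5t/8}\big)$ for infinitely many $t$.

The proofs of Theorems 1–4 use neither of these results. I do not claim that the threshold in Theorem 2 is optimal, and the gap between the degrees $r+1$ and $r+2$ in (1) remains.

## 2. The upper bound

Consider an indexed family $B_1,\dots,B_m$ of subsets of $[n]$, called *checks*, each of size at most $r+1$. We use the following condition.

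**(H)** Every $E\subseteq[n]$ with $|E|\le t$ meets at least $|E|$ checks.

**Proposition 5.** If (H) holds, then $m\ge(1-\rho)n$. If moreover $r,t\ge2$ and equality holds, then every check has size $r+1$ and every coordinate lies in one or two checks.

The proof labels the checks and then distributes charge. The labels extend the staircase decomposition of [1] to coordinates lying in any number of checks. This is what removes the hypothesis $r\ge3$.

*Proof.* **Labels.** Run rounds $h=1,\dots,s$. In round $h$, consider each unlabelled check $B$. Suppose $B$ contains a coordinate $x$ such that all other checks containing $x$ were labelled in earlier rounds, and their labels sum to $h-1$. Then set $w(B)=h$, and choose one such $x$ as the *pivot* of $B$. In round 1 this means that $x$ lies in no other check.

After round $s$, give every remaining check the label $\sigma$ and no pivot. All labels lie in $\{1,\dots,\sigma\}$. Different checks have different pivots, because $B$ is labelled strictly later than every other check containing its pivot.

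**Claim.** If $x$ is not a pivot, then $\sum_{B\ni x}w(B)\ge t$.

If $x$ lies in at least two checks without pivots, the sum is at least $2\sigma\ge t$.

Suppose $x$ lies in exactly one such check $B$, and let $y$ be the sum of the labels of its other checks. If $y\le s-1$, those checks were all labelled by round $y$, so $B$ would have received a pivot by round $y+1$. Hence $y\ge s$, and the total is at least $s+\sigma=t$.

Finally, suppose every check containing $x$ has a pivot. For a check $B$ with a pivot, define recursively
$$\mathcal S(B)=\{B\}\cup\bigcup_{B'}\mathcal S(B'),$$
where $B'$ ranges over the other checks containing the pivot of $B$. By induction, $|\mathcal S(B)|\le w(B)$, and every check containing the pivot of a member of $\mathcal S(B)$ belongs to $\mathcal S(B)$.

Put $\mathcal S=\bigcup_{B\ni x}\mathcal S(B)$. The pivots of the members of $\mathcal S$, together with $x$, are $|\mathcal S|+1$ coordinates that meet only checks in $\mathcal S$. By (H), $|\mathcal S|+1>t$. Therefore $\sum_{B\ni x}w(B)\ge|\mathcal S|\ge t$, which proves the claim.

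**Charges.** A check with label $h$ pays $\theta-f(h-1)$ to its pivot, if it has one. It pays $f(h)$ to each of its other coordinates.

We have $rf(h)=1+f(h-1)$. So a check with a pivot pays at most $1+\theta$ in total. A check without a pivot pays at most
$$(r+1)f(\sigma)=1+f(\sigma-1)+f(\sigma)\le1+\theta.$$

We show that every coordinate receives at least $\theta$. The function $f$ is subadditive, since
$$f(y+z)=f(y)+r^{-y}f(z). \tag{2}$$
Let $x$ be the pivot of a check with label $h$. Its other checks have labels summing to $h-1$, so they pay it at least $f(h-1)$. Thus $x$ receives at least $\theta$.

Now let $x$ be a non-pivot. Let $n_i$ be the number of checks containing $x$ with label at least $i$, and put $T_j=n_1+\dots+n_j$. The $n_i$ are nonincreasing, and $T_\sigma\ge t$ by the claim. We have
$$T_j\ge\min(2j,t)\qquad(1\le j\le\sigma). \tag{3}$$
Indeed, if $n_j\ge2$, then $T_j\ge2j$. Otherwise $T_j\ge T_\sigma-(\sigma-j)\ge s+j\ge\min(2j,t)$.

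The coordinate $x$ receives
$$\sum_{i=1}^{\sigma}n_ir^{-i}=\sum_{j=1}^{\sigma-1}(r^{-j}-r^{-j-1})\,T_j+r^{-\sigma}T_\sigma. \tag{4}$$
The coefficients on the right are nonnegative, and substituting $T_j=\min(2j,t)$ gives $f(s)+f(\sigma)=\theta$. By (3), $x$ receives at least $\theta$.

Comparing the totals paid and received gives $\theta n\le(1+\theta)m$, that is, $m\ge(1-\rho)n$.

**Equality.** Let $r,t\ge2$ and suppose equality holds. Then every check pays exactly $1+\theta$, so it has size $r+1$. Also, every coordinate receives exactly $\theta$, so it lies in some check. A pivot in three or more checks would receive more than $\theta$, because (2) gives strict subadditivity for positive arguments. A non-pivot in three or more checks would also receive more, because then $T_1\ge3$ and the coefficient of $T_1$ in (4) is positive. ∎

To apply this to nonlinear codes, we use the exchange argument of Song and Yuen ([13]; also [12, Lemma 9]). It yields exactly condition (H).

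*Proof of Theorem 1.* The check of a rule $(i,R)$ is $R\cup\{i\}$. A *schedule* is a sequence of rules $(i_1,R_1),\dots,(i_m,R_m)$ in which no $i_j$ lies in the check of an earlier rule. The $i_j$ are then distinct. Applying the rules in order recovers the whole codeword from the other $n-m$ coordinates.

Take a longest schedule, and let $|E|\le t$. Delete the rules whose checks meet $E$. By repeated use of the definition of a sequential code, we can order $E$ as $e_1,\dots,e_k$ and find rules $(e_j,R'_j)$ with $R'_j\cap\{e_j,\dots,e_k\}=\emptyset$. Appending these $k$ rules gives another schedule. By maximality, at least $k=|E|$ rules were deleted.

So the checks of a longest schedule satisfy (H). Proposition 5 gives $n-m\le\rho n$. ∎

## 3. Codes from graphs

From now on $r,t\ge2$, except at the start of Section 4. We use the graph description of [2]. Call a graph with a distinguished vertex $\infty$ *admissible* if it has girth greater than $t$ and every other vertex has degree at most $r+1$.

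**Lemma 6.** Suppose an admissible graph has $n$ edges and $m$ vertices other than $\infty$. Then over every abelian group of order $q$ there is an $(r,t)$-sequential code of length $n$ with at least $q^{n-m}$ words. Over a field, the code is linear.

*Proof.* Orient the edges. Take all edge labellings for which inflow equals outflow at each vertex other than $\infty$. There are at least $q^{n-m}$ of them. A nonempty set $E$ of at most $t$ edges forms a forest, which has a leaf other than $\infty$. The equation at that leaf determines one edge of $E$ from at most $r$ edges outside $E$. ∎

Call a graph *layered* if it consists of:

* the vertex $\infty$;
* disjoint complete $r$-ary trees of depth $s-1$, whose roots are joined to $\infty$;
* possibly some *extra vertices*;
* *extra edges*, each of whose ends is a leaf of one of the trees or an extra vertex.

When $t$ is odd, we also require that no extra edge joins two leaves. A tree of depth $0$ is a single vertex, which is both root and leaf.

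**Lemma 7.** In a layered graph, every cycle through $\infty$ has length greater than $t$.

*Proof.* Follow the cycle from $\infty$ in both directions. It enters two different trees and uses $s$ edges to reach a leaf of each. Joining these two leaves takes at least one more edge, and at least two if $t$ is odd. ∎

Put $M_0=1+r+\dots+r^{s-1}$. Put $M=M_0$ for even $t$, and $M=M_0+r^s/(r+1)$ for odd $t$.

For even $t$, we have $\theta=2M/r^s$ and $(r-1)M+1=r^s$. For odd $t$, we have $\theta=(r+1)M/r^{s+1}$ and $(r-1)M+1=2r^{s+1}/(r+1)$. In both cases $1/\theta=((r-1)M+1)/(2M)$, so
$$\lambda:=\frac1{1-\rho}=\frac12\Big(r+1+\frac1M\Big). \tag{5}$$

## 4. Every large length

*Proof of Theorem 2.* Theorem 1 gives the upper bound. For the lower bound, regard $Q$ as an abelian group.

If $r=1$, take $\lfloor n/(t+1)\rfloor$ repetition codes of length $t+1$ and pad with zeros. If $t=1$, split the coordinates into $\lceil n/(r+1)\rceil$ blocks of size at most $r+1$, and require each block to sum to zero.

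Now let $r,t\ge2$. We adapt the switching argument of Erdős and Sachs [6]. Put
$$m=\lceil n/\lambda\rceil=n-\lfloor\rho n\rfloor,\qquad a=\lfloor m/M\rfloor.$$
Since $\lambda\le(r+2)/2\le r$, we have $m\ge24r^t$. Start with the layered graph $G$ that has $a$ trees, $m-aM_0$ extra vertices and no extra edges. It is admissible. Define sets $P$ and $U$ as follows.

* For even $t$, let $P=\emptyset$, and let $U$ consist of the leaves and the extra vertices. Then $|U|\ge m/2$.
* For odd $t$, let $P$ be the set of leaves and $U$ the set of extra vertices. Then $|U|\ge ar^s/(r+1)\ge aM_0/3$, so $|U|\ge m/4$.

In both cases,
$$|U|\ge6r^t\qquad\text{and}\qquad(r+1)|U|\ge r|P|. \tag{6}$$
We will only use extra edges with one end in $U$ and the other in $P\cup U$. So $G$ stays layered. Say that a vertex $x\in P\cup U$ has $r+1-\deg x$ *free slots*. All other vertices except $\infty$ already have degree $r+1$.

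**Augmenting step.** Suppose there are two free slots, one at $x\in P\cup U$ and one at $y\in U$, possibly with $x=y$. We gain one edge while keeping $G$ admissible.

A ball of radius $t$ in $G-\infty$ has at most $1+(r+1)(r^t-1)/(r-1)<3r^t$ vertices. By (6), some $z\in U$ is at distance greater than $t$ from both $x$ and $y$ in $G-\infty$.

If $z$ has a free slot, add the edge $xz$. This creates no cycle of length at most $t$ in $G-\infty$.

Otherwise $z$ lies on an extra edge $zz'$. Replace $zz'$ by the two edges $xz$ and $yz'$. A new cycle in $G-\infty$ contains a path of old edges, not using $zz'$, that joins either $\{x,y\}$ to $\{z,z'\}$, or $z$ to $z'$. In the first case the path has length at least $t$ by the choice of $z$. In the second it has length at least $t$ by the girth of the old graph. So the cycle has length greater than $t$.

In both cases, Lemma 7 handles the cycles through $\infty$.

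**Filling the slots.** First apply the step with $x\in P$ for as long as $P$ has a free slot. During this phase every extra edge joins $P$ to $U$. By (6), $U$ then has at least as many free slots as $P$, so a suitable $y$ exists. Once $P$ is full, apply the step with $x,y\in U$. No step decreases a degree, so we finish with at most one free slot.

The final number $n'$ of edges satisfies, by (5),
$$2n'\ge(r+1)m+a-1>(r+1)m+\frac mM-2=2\lambda m-2\ge2n-2.$$
Thus $n'\ge n$. Delete $n'-n$ edges and apply Lemma 6. The code has at least $q^{n-m}=q^{\lfloor\rho n\rfloor}$ words. ∎

## 5. Short rate-optimal codes

Both parts of Theorem 3 rest on the following lemma.

**Lemma 8.** Let $F_0,\dots,F_r$ be forests of complete $r$-ary trees of depth $s$. Suppose they all have the same set $\Lambda$ of leaves and are otherwise disjoint. If their union $Y$ has girth greater than $t$, then over every field there is a rate-optimal linear code of length at most $3r|\Lambda|$.

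*Proof.* Each forest has $b=|\Lambda|/r^s$ trees. We build a layered graph with $a$ trees and $m=aM$ vertices other than $\infty$.

For odd $t$, join $\infty$ to all $a=(r+1)b$ roots. The graph is layered, with $\Lambda$ as its set of extra vertices, and $m=aM_0+br^s=aM$.

For even $t$, delete the roots of $F_0$. Join $\infty$ to their $rb$ children and to the $rb$ roots of $F_1,\dots,F_r$. The vertices other than $\infty$ are now partitioned into $a=2rb$ trees of depth $s-1$: the remaining subtrees of $F_0$, and the trees of $F_1,\dots,F_r$ with $\Lambda$ removed. All further edges not at $\infty$ join leaves of these trees. So the graph is layered, and $m=aM_0=aM$.

In both cases every vertex other than $\infty$ has degree $r+1$. The graph is admissible by Lemma 7 and the girth of $Y$. By (5), it has $n=((r+1)m+a)/2=\lambda m$ edges, so $n-m=\rho n$. Lemma 6 and Theorem 1 give a code of rate exactly $\rho$. Finally,
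$$n\le(r+1)b(1+r+\dots+r^s)\le2(r+1)|\Lambda|\le3r|\Lambda|.\qquad∎$$

### 5.1 The explicit construction

The lower levels below are modelled on congruence quotients of the tree of $\mathrm{SL}_2$ over a function field, as in Morgenstern [10]. Bounding girth through a congruence for the trace is also a classical idea [9]. We extend the coset structure from unipotent subgroups to triangular ones. This doubles the depth of the trees without enlarging the group.

*Proof of Theorem 3(a).* Put $k=\lfloor t/4\rfloor\ge1$, so that $s\in\{2k,2k+1\}$ and $t<4k+4$. Let
$$\mathcal O=\mathbb F_r[z]/(z^{k+1}),\qquad \Lambda=\{g\in\mathrm{SL}_2(\mathcal O):g\equiv I\bmod z\}.$$
This group has order $r^{3k}$.

For each of the $r+1$ lines $L$ through the origin in $\mathbb F_r^2$, choose a column vector $u_L$ spanning $L$. Choose also a nonzero row vector $\varphi_L$ with $\varphi_Lu_L=0$. Then $\varphi_Lu_{L'}\ne0$ whenever $L'\ne L$.

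Define a chain of subgroups $A_L^0<A_L^1<\dots<A_L^{2k}$ of $\Lambda$ by
$$A_L^h=\{I+p\,u_L\varphi_L:\ p\in z\mathbb F_r[z],\ \deg p\le h\}\qquad(0\le h\le k),$$
$$A_L^h=\{g\in\Lambda:\ gu_L=\alpha u_L\text{ for some }\alpha\in1+z^{2k+1-h}\mathcal O\}\qquad(k<h\le2k).$$
In a basis beginning with $u_L$, the elements of these groups have the form $\begin{pmatrix}\alpha&p\\0&\alpha^{-1}\end{pmatrix}$. For $h\le k$, we have $\alpha=1$ and $r^h$ choices of $p$. For $h>k$, there are $r^{h-k}$ choices of $\alpha$ and $r^k$ choices of $p$. So $|A_L^h|=r^h$ for all $h$.

The forest $F_L$ has the left cosets of $A_L^h$ as its vertices of height $h$, with edges given by inclusion between consecutive heights. Its leaves are the elements of $\Lambda$. If $s=2k+1$, split the $r^k$ vertices of height $2k$ arbitrarily into groups of $r$, and give each group a parent. Let $Y$ be the union of these $r+1$ forests, identified only along $\Lambda$. By Lemma 8, it suffices to show that $Y$ has girth at least $4k+4$.

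Cut a cycle of $Y$ at its successive vertices $g_0,g_1,\dots,g_j=g_0$ in $\Lambda$. The $i$th piece lies in one forest $F_{L_i}$. It rises to some height $h_i\ge1$ and descends again. Each leaf has only one edge in each forest, so $j\ge2$ and cyclically consecutive lines $L_i$ differ. The cycle has length $2\sum h_i$, so we must prove
$$h_1+\dots+h_j\ge2k+2. \tag{7}$$
This is clear if some $h_i=2k+1$, or if two of the $h_i$ exceed $k$. After rotating the cycle, we may therefore assume $h_1,\dots,h_{j-1}\le k$ and $h_j\le2k$.

Write $u_i=u_{L_i}$, $\varphi_i=\varphi_{L_i}$ and $\gamma_i=g_{i-1}^{-1}g_i$. Then $\gamma_i\in A_{L_i}^{h_i}\setminus A_{L_i}^{h_i-1}$ and $\gamma_1\cdots\gamma_j=I$. When $h_i\le k$, the element $\gamma_i$ is the reduction of a matrix
$$V_i=I+p_iu_i\varphi_i\in\mathrm{SL}_2(\mathbb F_r[z]),\qquad\deg p_i=h_i.$$
Since $\varphi_iu_{i+1}\ne0$, the matrix polynomial $W_l=V_1\cdots V_l$ has degree $h_1+\dots+h_l$. Its leading coefficient is a nonzero multiple of $u_1\varphi_l$.

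*Case $h_j\le k$.* Here $W_j\equiv I\bmod z^{k+1}$. So $2-\operatorname{tr}W_j=\det(W_j-I)$ is divisible by $z^{2k+2}$. This polynomial has degree exactly $h_1+\dots+h_j$, because $\operatorname{tr}(u_1\varphi_j)=\varphi_ju_1\ne0$. This gives (7).

*Case $h_j>k$.* Here $W_{j-1}$ reduces to $\gamma_j^{-1}$, which maps $u_j$ to an $\mathcal O$-multiple of itself. So $\varphi_jW_{j-1}u_j$ is divisible by $z^{k+1}$. This polynomial has degree exactly $h_1+\dots+h_{j-1}$, because $(\varphi_ju_1)(\varphi_{j-1}u_j)\ne0$. Hence that sum is at least $k+1$. Adding $h_j\ge k+1$ gives (7). ∎

### 5.2 Codes from an arbitrary graph of large girth

A graph homomorphism $Y\to X$ is *locally injective* if it is injective on the edges at each vertex. It then sends every cycle to a closed non-backtracking walk. So the girth of $Y$ is at least the girth of $X$.

The product construction of [3] obtains its girth in this way. Instead of a full product, we use only enough trees to cover $X$ roughly evenly.

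*Proof of Theorem 3(b).* Let $X$ be the given graph. It has $d\nu$ arcs (directed edges).

Map the complete $r$-ary tree of depth $s$ into $X$ at random, as follows. Send the root to a uniformly random vertex. Send the children of each vertex, by a uniformly random injection, to neighbours of its image, avoiding the image of its parent if it has one.

This map is locally injective. It is also injective, since $X$ has girth greater than $2s$. In particular, $r^s\le\nu$. Each root-to-leaf path maps to a uniformly random non-backtracking walk. So its last arc, which we call the *arc of the leaf*, is uniform among all arcs.

Put $\mu_0=3\varepsilon^{-2}\ln(4d\nu)$. Let $F$ be a forest of $b=\lceil\mu_0d\nu/r^s\rceil$ such trees, mapped independently. Let $Z_e$ count the leaves with arc $e$. Each tree contributes at most one, so $Z_e$ is binomial with mean
$$\mu=\frac{br^s}{d\nu}\in[\mu_0,\mu_0+1].$$
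Chernoff's inequality gives
$$\Pr\big(|Z_e-\mu|>\varepsilon\mu\big)\le2\exp(-\varepsilon^2\mu/3)\le\frac1{2d\nu}.$$
By the union bound, we can fix an outcome with $|Z_e-\mu|\le\varepsilon\mu$ for all arcs $e$.

Let $J_x$ be the number of leaves mapped to a vertex $x$ of $X$. For every arc $e$ into $x$,
$$rZ_e\le r(1+\varepsilon)\mu=(d-1)(1-\varepsilon)\mu\le J_x-Z_e.$$
Hence $Z_e\le k_x:=\lfloor J_x/(r+1)\rfloor$.

Index the leaves mapped to $x$ by $\mathbb Z/J_x\mathbb Z$, so that leaves with the same arc are consecutive. For every $i$, the indices
$$i,\quad i+k_x,\quad\dots,\quad i+rk_x$$
have pairwise cyclic distance at least $k_x$. The corresponding $r+1$ leaves therefore have distinct arcs.

Take copies $F_0,\dots,F_r$ of $F$, each with the same map to $X$. For every $x$ and $i$, identify the leaves numbered $i+jk_x$ in $F_j$, for $j=0,\dots,r$, to a single vertex. Every leaf of every copy is used exactly once.

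The resulting graph $Y$ maps to $X$, and the $r+1$ edges at each identified vertex have distinct images. So the map is locally injective, and $Y$ has girth greater than $t$. The common set of leaves has size
$$br^s\le(\mu_0+1)d\nu\le4\varepsilon^{-2}d\nu\ln(4d\nu).$$
Lemma 8 completes the proof. ∎

## 6. Large girth is necessary over every field

*Proof of Theorem 4.* Let $C$ be a rate-optimal linear code of length $n$. Call a dual word *light* if it has weight at most $r+1$. A *light basis* is a matrix whose rows are light and form a basis of the span of all light words.

Let $H$ be any light basis, with $m$ rows. Any set of at most $t$ columns of $H$ is independent. Otherwise some vector with nonempty support $E$, $|E|\le t$, would be orthogonal to every light word, whereas some light word meets $E$ exactly once. Hence the row supports satisfy (H).

Also $m\le\dim C^\perp=(1-\rho)n$, so equality holds in Proposition 5. Thus $m=(1-\rho)n$, and:

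$(*)$ *In every light basis, each row has weight $r+1$ and each column has weight $1$ or $2$.*

Fix a light basis. Form a multigraph $G$ whose vertices are its rows and $\infty$. A column of weight 2 is an edge between its two rows. A column of weight 1 is an edge from its row to $\infty$.

Suppose $G$ has a cycle with edge set $E$, where $2\le|E|\le t$. The cycle avoids $\infty$, since otherwise $E$ would meet only $|E|-1$ rows, contradicting (H). Choose a light word $h$ that meets $E$ in exactly one edge $e$, and let the rows $x,y$ be the ends of $e$.

Expand $h$ in the basis. Every row meets $E$ in zero or two coordinates, so at least two rows occur in the expansion. Replacing any row that occurs by $h$ gives another light basis.

If a row other than $x$ and $y$ occurred, replacing it would give the column $e$ weight 3, contradicting $(*)$. Therefore $h=\alpha x+\beta y$ with $\alpha\beta\ne0$.

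If an edge joined $x$ to a row other than $y$, then $h$ would be nonzero on that edge. Replacing $y$ by $h$ would give that column weight 3, again contradicting $(*)$. So the $r+1\ge3$ coordinates in the support of $x$ meet only the rows $x$ and $y$. Any three of them violate (H), because $t\ge3$.

Hence $G$ has girth greater than $t$ and is admissible. Lemma 6 and Theorem 1 give a rate-optimal linear code of length $n$ over every field.

For the length bound, take $r+1$ disjoint copies of $G-\infty$. For each edge $\infty x$ of $G$, add a new vertex joined to the $r+1$ copies of $x$. The resulting graph is $(r+1)$-regular and has $(r+1)m+\deg\infty=2n$ vertices.

A cycle inside one copy has length greater than $t$. Any other cycle contains a path that runs through one copy between two distinct new vertices. That path corresponds to a cycle of the same length through $\infty$ in $G$, so it too has length greater than $t$. Therefore $2n\ge c(r+1,t+1)$. ∎

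The hypothesis $t\ge3$ is needed for independence of the field. For $t=2$, an $[r+2,r]$ MDS code is rate-optimal, and no binary one exists when $r\ge2$. The rate-optimal linear codes with $t=2$ are classified in [4].
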